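\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{On the number of odd cycles in extreme fractional realizations of a degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an extreme point of the polytope of fractional realizations of a degree sequence $d$, the nonintegral edges form disjoint odd cycles. Barrus characterized the sequences for which no such cycle occurs. We determine for every $d$ exactly how many cycles can occur. The possible numbers are the even integers up to a maximum $c(d)$, for which we give an explicit formula that can be evaluated in linear time. For even $t$, the graphs with $c<t$ have finitely many minimal forbidden induced subgraphs, and the largest of these has $\Theta(t^2)$ vertices. We also answer a question of Barrus on the dimension of the polytope.
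\end{abstract}

\section{Introduction}

Let $d=(d_1,\dots,d_n)$ be a graphic list, that is, the degree sequence of a simple graph on $[n]=\{1,\dots,n\}$. The graphs with these degrees, called the \emph{realizations} of $d$, are the integer points of the polytope $P(d)$ of all labelings $x$ of the edges of $K_n$ satisfying
\[
\sum_{u\ne v}x_{uv}=d_v\quad(v\in[n]),\qquad 0\le x_{uv}\le 1\quad(u\neq v).
\]
Barrus~\cite{Barrus14} called the points of $P(d)$ \emph{fractional realizations}. He showed that the nonintegral edges of an extreme point form an even number of vertex disjoint odd cycles, as in Balinski's theorem on fractional matchings~\cite{Balinski}. We write $c(d)$ for the largest number of such cycles at an extreme point of $P(d)$.

The main results of~\cite{Barrus14} concern the lists with $c(d)=0$, which are called \emph{decisive}. They characterize these lists by a forbidden configuration, by forbidden induced subgraphs on six vertices, by the structure of their realizations, and by a numerical test. The last two descriptions involve two infinite families and two sporadic lists, $(4,2,2,2,2,2)$ and $(3,3,3,3,3,1)$.

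In this paper we compute $c(d)$ for every graphic list. Our main result, Theorem~\ref{thm:main}, states that
\[
c(d)=2\lfloor\lambda(d)/6\rfloor,
\]
where $\lambda(d)$ is an explicit minimum formed from the Erd\H{o}s--Gallai differences of $d$, except for an explicitly described family of lists where $c(d)$ is smaller by $2$. The two sporadic lists belong to this family, which is infinite. We know of no earlier determination of the lists with $c(d)\le k$ for any $k\geq 2$.

Several earlier lines of work are related. The inequalities we use for $d$ go back to Fulkerson, Hoffman, and McAndrew~\cite{FHM} and Koren~\cite{Koren}; see also~\cite{PS}. Rounding odd cycles in pairs is also an idea of~\cite{FHM}, used in~\cite{Barrus14} and recently in~\cite{BKPR}. The Erd\H{o}s--Gallai differences are studied in~\cite{Barrus21}. Briggs, McDonald, and Shan~\cite{BMS} and Liu and Zeng~\cite{LZ} characterized the lists having a realization that contains a fixed spanning union of cliques on consecutive vertices. In our problem the cycles carry the label $1/2$, and the main difficulty is to decide where to put them.

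In Section~\ref{sec:two} we decide when a given union of odd cycles is the nonintegral part of an extreme point, and in Section~\ref{sec:three} we reduce the study of $c(d)$ to triangles. Section~\ref{sec:four} contains the formula and its proof. In Section~\ref{sec:five} we describe the graphs with few cycles by their structure and by forbidden subgraphs. Section~\ref{sec:six} answers a question from~\cite{Barrus14} and records what remains open.

We first fix some notation. We assume $d_1\ge\dots\ge d_n$, and we put $\bar d_v=n-1-d_v$ and $a^+=\max\{a,0\}$. A \emph{class} is the set of all vertices of one degree. The word \emph{vertex} is reserved for graphs; polytopes have extreme points. For a graph $G$ with degree sequence $d$ we write $c(G)=c(d)$.

\section{Extreme points with prescribed cycles}\label{sec:two}

We rely on the following description of the extreme points.

\begin{thm}[{\cite[Theorem 2.1]{Barrus14}}]\label{thm:barrus}
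A point of $P(d)$ is extreme if and only if its nonintegral edges form vertex disjoint odd cycles. In that case the number of cycles is even and each of their edges has label $1/2$.
\end{thm}

A \emph{signing} is a pair $y=(S,T)$ of disjoint subsets of $[n]$. We identify it with the vector equal to $1$ on $S$, to $-1$ on $T$, and to $0$ on the set $U$ of remaining vertices. Its \emph{support} is $S\cup T$. With $uv$ ranging over the edges of $K_n$, define
\begin{equation}\label{eq:Delta}
\Delta(y)=\sum_{uv}(y_u+y_v)^+-\sum_v y_vd_v=\sum_{v\in S}\bar d_v+\sum_{v\in T}d_v-|S||T|.
\end{equation}
For every $x\in P(d)$ we have
\begin{equation}\label{eq:slack}
\Delta(y)=\sum_{uv}\big((y_u+y_v)^+-(y_u+y_v)x_{uv}\big),
\end{equation}
and each term of this sum is nonnegative. In a realization of $d$, the sum counts the non-edges inside $S$ and the edges inside $T$ twice each. It counts the non-edges between $S$ and $U$ and the edges between $T$ and $U$ once each.

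For a graph $R$ with $V(R)\subseteq[n]$, let
\[
\omega_R(y)=\frac12\sum_{uv\in E(R)}|y_u+y_v|,\qquad f_R(y)=\Delta(y)-\omega_R(y).
\]
We call $\omega_R(y)$ the \emph{cost} of $R$ at $y$, and we say that $R$ \emph{fits} $d$ if $f_R(y)\ge0$ for every signing $y$.

Suppose that $x\in P(d)$ has two disjoint odd cycles of $1/2$-edges, joined by an edge $uv$ with label $\xi\in\{0,1\}$. Give $uv$ the label $1-\xi$, and relabel each cycle alternately with $0$ and $1$ so that the cycle edges at $u$ and at $v$ receive $\xi$. This operation preserves all degrees. We call it \emph{rounding} the two cycles.

\begin{lem}\label{lem:fit}
Let $R$ be a union of an even number of vertex disjoint odd cycles. Then $P(d)$ has an extreme point whose nonintegral edges are exactly those of $R$ if and only if $R$ fits $d$.
\end{lem}

\begin{proof}
An edge with label $1/2$ contributes $|y_u+y_v|/2$ to~\eqref{eq:slack}, so the condition is necessary.

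Suppose that $R$ fits $d$. Using the first expression in~\eqref{eq:Delta}, extend $f_R$ to all $y\in\R^n$. For $\theta>0$ let $y^\theta$ be the signing $(\{v:y_v>\theta\},\{v:y_v<-\theta\})$. Then $y=\int_0^\infty y^\theta\,d\theta$, and for a fixed edge $uv$ the numbers $y^\theta_u+y^\theta_v$ do not take both signs. Hence $f_R(y)=\int_0^\infty f_R(y^\theta)\,d\theta\ge0$.

Let $Z$ be the set of degree vectors of the $[0,1]$-labelings of $K_n$ that equal $1/2$ on $R$. This set is compact and convex, and the maximum of $y\cdot z$ over $z\in Z$ is $y\cdot d+f_R(y)$. No hyperplane separates $d$ from $Z$, so $d\in Z$.

We may therefore choose an extreme point $x$ of $\{x\in P(d):x=1/2\text{ on }R\}$. Let $F$ be its set of nonintegral edges outside $R$. The incidence vectors of these edges are linearly independent, so $F$ covers at least $|F|$ vertices. Each covered vertex meets at least two edges of $F$, since $R$ contributes an integer to every degree. Thus $F$ is a disjoint union of cycles. They are odd by independence, and so their labels equal $1/2$. The sum of all labels is an integer and $R$ has an even number of cycles, so $F$ has an even number of cycles too.

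Group the cycles of $F$ in pairs. As $R$ has maximum degree at most $2$, the two cycles of a pair are joined by an edge outside $R$, and this edge has an integral label. Round each pair along such an edge. The resulting point is nonintegral exactly on $R$, and it is extreme by Theorem~\ref{thm:barrus}.
\end{proof}

\section{Triangles and blossoms}\label{sec:three}

Following~\cite{Barrus14}, a \emph{$(3,3)$-blossom} in a graph consists of six vertices $u,g,g',v,h,h'$ such that $uv,gg',hh'$ are edges and $ug,ug',vh,vh'$ are non-edges, or the reverse. The case $t=2$ of the next theorem contains Barrus's characterization of decisive lists by $(3,3)$-blossoms.

\begin{thm}\label{thm:triangles}
For a graphic list $d$ and an even integer $t\ge0$, the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $c(d)\ge t$;
\item[\textup{(2)}] some union of $t$ vertex disjoint triangles fits $d$;
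\item[\textup{(3)}] $P(d)$ has an extreme point whose nonintegral edges form exactly $t$ triangles;
\item[\textup{(4)}] some realization of $d$ contains $t/2$ vertex disjoint $(3,3)$-blossoms.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(1) implies (2):} By Lemma~\ref{lem:fit}, some union of at least $t$ odd cycles fits $d$. Keep $t$ of them, and replace each cycle $v_1v_2\cdots v_\ell$ by the triangle $v_1v_2v_3$. The path $v_3\cdots v_\ell v_1$ has odd length, so $y_{v_3}+y_{v_1}$ is the alternating sum of the numbers $y_u+y_v$ over its edges $uv$. By the triangle inequality no cost increases.

\emph{(2) implies (3):} Apply Lemma~\ref{lem:fit}.

\emph{(3) implies (4):} Round the triangles in pairs.

\emph{(4) implies (1):} Undo the rounding on each blossom and apply Theorem~\ref{thm:barrus}.
\end{proof}

In particular, the numbers of cycles that occur are exactly $0,2,\dots,c(d)$. From now on $R$ is a union of $t$ vertex disjoint triangles, with $t$ even, and we write $f$ for $f_R$ when $R$ is understood. For $v\in V(R)$ and $Y\subseteq[n]$, let $\varepsilon(v,Y)$ be one less than the number of $R$-neighbors of $v$ in $Y$. For $v\notin V(R)$, let $\varepsilon(v,Y)=0$.

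\begin{obs}\label{obs:rules}
Let $y=(S,T)$ be a signing.
\begin{enumerate}
\item[\textup{(a)}] A triangle meeting both $S$ and $T$ costs $1$. The cost of any other triangle is its number of vertices in $S\cup T$.
\item[\textup{(b)}] Adding $v\in U$ to $T$ changes $\Delta$ by $d_v-|S|$ and changes $f$ by $d_v-|S|+\varepsilon(v,S)$. For adding $v$ to $S$, the changes are $\bar d_v-|T|$ and $\bar d_v-|T|+\varepsilon(v,T)$. Since $|\varepsilon|\le1$, an addition or removal of one vertex that lowers $\Delta$ does not raise $f$.
\item[\textup{(c)}] If $U=\emptyset$, then $f(y)$ is even, since $\Delta(y)$ is even and every triangle costs $1$ or $3$.
\end{enumerate}
\end{obs}

\section{A degree sequence formula}\label{sec:four}

Let $m=\max\{i:d_i\ge i-1\}$. For $0\le k\le m$, the $k$th Erd\H{o}s--Gallai difference is
\[
\Delta_k=k(k-1)+\sum_{i>k}\min\{k,d_i\}-\sum_{i\le k}d_i .
\]
We also put
\[
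a_k=|\{i>k:d_i<k\}|,\qquad b_k=|\{i>k:d_i\le k\}|.
\]
Let $L_\tau$ be the set of the last $\tau$ vertices. By~\eqref{eq:Delta}, we have $\Delta([k],L_\tau)=\Delta_k$ for $\tau\in\{a_k,b_k\}$. Define
\[
\varphi(k)=\min_{0\le j\le m}\big(\Delta_j+(k-j)^+\big),\qquad
\psi(\tau)=\min_{0\le j\le m}\big(\Delta_j+(\tau-b_j)^+\big),
\]
and
\begin{equation}\label{eq:lambda}
\lambda(d)=\min_{\substack{0\le k\le m\\ \tau\in\{a_k,b_k\}}}\Big(n-k-\tau+\Delta_k+2\min\{\varphi(k),\psi(\tau)\}\Big).
\end{equation}
Write $t_0=2\lfloor\lambda(d)/6\rfloor$.

Consider a class of $\mu$ vertices of degree $\delta$. Let $p$ and $q$ be the numbers of vertices of larger and of smaller degree, and let $D=\Delta([p],L_q)$. We call $d$ \emph{exceptional} if some class satisfies $\mu\ge5$, $3t_0=3D+\mu-2$, and one of the conditions
\begin{enumerate}
\item[(E1)] $\delta=p+1$ and $\psi(q)<D$;
\item[(E2)] $n-1-\delta=q+1$ and $\varphi(p)<D$.
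\end{enumerate}

\begin{thm}\label{thm:main}
For every graphic list $d$,
\[
c(d)=\begin{cases}2\lfloor\lambda(d)/6\rfloor-2&\text{if $d$ is exceptional,}\\ 2\lfloor\lambda(d)/6\rfloor&\text{otherwise.}\end{cases}
\]
\end{thm}

All the quantities involved can be found by prefix sums and running minima. Thus $c(d)$ can be computed from the sorted list in $O(n)$ arithmetic operations. The lists with $c(d)=0$, described in~\cite[Theorem 5.1]{Barrus14}, are those with $\lambda(d)\le5$ and the exceptional ones with $t_0=2$.

\begin{exa}
Let $d=(n-2,2,\dots,2)$, with $n\ge6$ even. Here $\Delta_1=1$, $\Delta_2=\Delta_3=n-2$, and $\lambda(d)=n$. The class of degree $2$ has $p=1$, $q=0$, and $D=1$, so it satisfies (E1). Hence $d$ is exceptional exactly when $6$ divides $n$, and then $c(d)=n/3-2$. For $n=6$ this is the sporadic decisive list $(4,2,2,2,2,2)$. The other sporadic list is its complement.
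\end{exa}

The rest of this section proves Theorem~\ref{thm:main}. By Theorem~\ref{thm:triangles}, we must decide how many triangles can fit $d$.

\bigskip
\noindent\emph{The upper bound:} Suppose that $R$ fits $d$. At most $\Delta_j$ of its triangles meet $[j]\cup L_{b_j}$, since each of them costs at least $1$ at the signing $([j],L_{b_j})$. It follows that at most $\varphi(k)$ triangles meet $[k]$ and at most $\psi(\tau)$ triangles meet $L_\tau$.

For any signing, a triangle has three vertices, and those outside $U$ outnumber its cost by at most $2$. They outnumber it only if the triangle meets both $S$ and $T$. Summing over the triangles gives
\begin{equation}\label{eq:count}
3t\le |U|+\Delta(S,T)+2N,
\end{equation}
where $N$ is the number of triangles meeting both $S$ and $T$. Taking $(S,T)=([k],L_\tau)$ yields $3t\le\lambda(d)$, so $t\le t_0$.

Now suppose that $t=t_0$ and that a class $M$ makes $d$ exceptional through (E1); the case (E2) is symmetric. Then $t=D+(\mu-2)/3$. At most $(\mu-2)/3$ triangles lie inside $M$, and at most $D$ meet $[p]\cup L_q$. Both bounds are therefore attained, and each triangle of the second kind costs exactly $1$ at $([p],L_q)$. Since $\psi(q)<D$, one of these misses $L_q$. It has the form $\{g,a,z\}$ with $g\in[p]$ and $a,z\in M$, and $M\setminus\{a,z\}$ is covered by the triangles inside $M$. At the signing
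\[
\big([p]\cup\{a\},\ L_q\cup(M\setminus\{a,z\})\big)
\]
the cost of $R$ is $D+\mu-1$. By~\eqref{eq:Delta} and $\delta=p+1$, the value of $\Delta$ there is $D+\mu-2$. This is a contradiction, so $c(d)\le t_0-2$ when $d$ is exceptional.

\bigskip
\noindent\emph{The lower bound:} Let $t=t_0-2$ if $d$ is exceptional, and $t=t_0$ otherwise. Then $0\le3t\le\lambda(d)\le n$. We construct $t$ triangles that satisfy the inequalities $f(y)\ge0$ along a chain of signings, and then repair the other inequalities by exchanges.

Call a vertex $v$ \emph{high} if fewer than $d_v$ vertices have larger degree, and \emph{low} if fewer than $\bar d_v$ vertices have smaller degree. Let $V^+$ be the set of vertices that are high but not low, $M$ the set of those that are both, and $V^-$ the set of those that are not high. Being high passes to larger degrees, and being low to smaller ones. So $V^+=[p]$ and $V^-=L_q$ for some $p$ and $q$. A vertex $v$ is low exactly when at least $d_v+2$ vertices have degree at least $d_v$. This shows that $p\le m$, and that $M$ is empty or a single class. A class making $d$ exceptional is both high and low, so it equals $M$.

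A signing $(S,T)$ is \emph{proper} if $S\subseteq V^+$ and $T\subseteq V^-$. It is \emph{closed} if $S$ and $T$ are unions of classes. A proper signing is \emph{stable} if
\begin{equation}\label{eq:stable}
\begin{aligned}
d_v&\le|S|\quad(v\in T),&\qquad d_v&\ge|S|\quad(v\in V^-\setminus T),\\
\bar d_v&\le|T|\quad(v\in S),&\qquad \bar d_v&\ge|T|\quad(v\in V^+\setminus S).
\end{aligned}
\end{equation}
A closed stable signing is a \emph{checkpoint}. In a checkpoint, $S=[k]$ for some $k\le p$. Every vertex $i>k$ with $d_i\le k$ has at least $k$ vertices of larger degree, and so lies in $V^-$. Hence $T=L_{a_k}$ or $T=L_{b_k}$. By~\eqref{eq:stable}, the supports of the checkpoints form a chain under inclusion.

We call $R$ \emph{admissible} if $f_R\ge0$ at every checkpoint, at least $\min\{t,\varphi(p)\}$ of its triangles meet $V^+$, and at least $\min\{t,\psi(q)\}$ of them meet $V^-$.

\bigskip
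\noindent\emph{Step 1: An admissible $R$ exists.} The functions $\alpha(k)=\min\{t,\varphi(k)\}$ and $\beta(\tau)=\min\{t,\psi(\tau)\}$ vanish at $0$ and grow in steps of $0$ or $1$. For $1\le i\le\alpha(p)$, put into the $i$th triangle the least vertex $k$ with $\alpha(k)=i$. For $1\le i\le\beta(q)$, put into it the vertex $n+1-\tau$, where $\tau$ is least with $\beta(\tau)=i$. We call these vertices \emph{anchors}. They ensure the last two conditions of admissibility.

Order $[n]$ so that the support of every checkpoint is an initial segment. There remain $3t-\alpha(p)-\beta(q)\ge t$ places to fill. Since $3t\le n$, we can fill them with the last non-anchors in this order. Call these \emph{fillers} and list them in order as $z_1,z_2,\dots$. Put $z_i$ into the $i$th triangle for $i\le t$, and distribute the other fillers arbitrarily.

Consider a checkpoint $([k],L_\tau)$ whose support contains $\gamma$ fillers, and let $\nu=\min\{\alpha(k),\beta(\tau)\}$. The first $\nu$ triangles meet both $[k]$ and $L_\tau$ in their anchors.

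If $\gamma\le\nu$, then every later triangle has at most one vertex in the support, and that vertex is an anchor. The cost is then $\max\{\alpha(k),\beta(\tau)\}$. This is at most $\Delta_k$, as we see by taking $j=k$ in the definitions of $\varphi$ and $\psi$.

Suppose that $\gamma>\nu$. Then $\nu<t$, since otherwise there are only $t$ fillers. So $\nu=\min\{\varphi(k),\psi(\tau)\}$. The support contains a filler, so all $n-k-\tau$ vertices outside it belong to $R$. The first $\nu$ triangles lie inside the support and cost $1$ each. Hence the cost is at most $3t-(n-k-\tau)-2\nu$, which is at most $\Delta_k$ because $3t\le\lambda(d)$.

\bigskip
\noindent\emph{Step 2: Some admissible $R$ has $f_R\ge0$ at all proper signings.} Let $\kappa(R)$ be the minimum of $f_R$ over the proper signings, and call a proper signing attaining it a \emph{minimizer}.

\begin{fact}\label{f:min}
Some minimizer is stable. If $R$ is admissible and $\kappa(R)<0$, then no minimizer is closed.
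\end{fact}

\begin{proof}
If a condition in~\eqref{eq:stable} fails at $v$, then adding or removing $v$ lowers $\Delta$ and does not raise $f$. So a minimizer with least $\Delta$ is stable. For a closed signing the same move can be applied to the whole class of $v$. Thus a closed minimizer with least $\Delta$ would be a checkpoint, where $f\geq0$.
\end{proof}

Given a stable signing $(S,T)$, put
\[
A=\{v\in V^+:\bar d_v=|T|\},\qquad B=\{v\in V^-:d_v=|S|\}.
\]
A class is \emph{split} if it lies partly inside and partly outside the support. By~\eqref{eq:stable}, only $A$ and $B$ can be split.

\begin{fact}\label{f:split}
Let $R$ be admissible with $\kappa(R)<0$, and let $(S,T)$ be a stable minimizer that splits $B$. Then there are $v\in B\cap T$ with $\varepsilon(v,S)=-1$ and $u\in B\setminus T$ with $\varepsilon(u,S)=1$. If $A$ is also split, then $\varepsilon(\cdot,S)$ has no zero on $B$, $\varepsilon(\cdot,T)$ has no zero on $A$, and $|A\cap S|=1$ or $|B\cap T|=1$.
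\end{fact}

\begin{proof}
By minimality, $\varepsilon(\cdot,S)$ is at most $0$ on $B\cap T$ and at least $0$ on $B\setminus T$. Suppose that $A$ is not split. If $\varepsilon(\cdot,S)$ vanished on one of these two sets, then removing or adding that set would give a closed minimizer, contrary to Fact~\ref{f:min}.

Now suppose that $A$ is split, and that $w\in B$ has $\varepsilon(w,S)=0$. If $w\notin T$, add $w$ to $T$, then add the rest of $A$ to $S$, and then add the rest of $B$ to $T$. The first move leaves $f$ unchanged and each later move lowers $\Delta$, so we reach a closed minimizer. If $w\in T$, we reach one by removing $w$, then $A\cap S$, and then the rest of $B\cap T$. So no such $w$ exists, and the same argument applies to $A$.

Finally, let $i=|A\cap S|$ and $j=|B\cap T|$. Passing to the closed signing $(S\setminus A,T\setminus B)$ lowers $\Delta$ by $ij$ and lowers the cost by at most $i+j$. It must raise $f$, so $ij<i+j$. Thus $i=1$ or $j=1$.
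\end{proof}

Choose an admissible $R$ with $\kappa=\kappa(R)$ as large as possible, and subject to this with as few stable minimizers as possible. Suppose that $\kappa<0$, and let $y=(S,T)$ be a stable minimizer. It splits $A$ or $B$. The arguments of this step are symmetric under exchanging $S,V^+,d$ with $T,V^-,\bar d$. We may therefore assume that $B$ is split, and that $|A\cap S|=1$ if $A$ is split as well.

By Fact~\ref{f:split}, $R$ has a triangle $\{u,g,g'\}$ with $u\in B\setminus T$ and $g,g'\in S$. It also has a triangle $\{v,h,h'\}$ that misses $S$, with $v\in B\cap T$. If $A$ is split, we choose the names so that $g,h\notin A$. This is possible for $g$ because $|A\cap S|=1$. It is possible for $h$ because $h,h'\in A$ would give $\varepsilon(h,T)=0$. Form $R'$ by replacing the two triangles with
\[
\{u,g,h\}\quad\text{and}\quad\{v,g',h'\}.
\]
We compare $R$ and $R'$ at an arbitrary stable signing $y'=(S',T')$.

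\smallskip
\emph{Case 1: $|S'|<|S|$.} By~\eqref{eq:stable} we have $T'\subseteq T\setminus B$. Then $|T'|<|T|$, and so $S'\subseteq S$. The first old triangle misses $T'$ and the second misses $S'$. Their cost is thus the number of the six vertices in the support, and $f_{R'}(y')\ge f_R(y')$.

\smallskip
\emph{Case 2: $|S'|>|S|$.} Now $T'\supseteq T\cup B$, so $|T'|>|T|$ and $S'\supseteq S$. Each new triangle costs $1$ and each old one costs at least $1$. Again $f_{R'}(y')\ge f_R(y')$.

\smallskip
\emph{Case 3: $|S'|=|S|$ and $y$ does not split $A$.} Both $S$ and $S'$ consist of $|S|$ vertices of largest degree, and $S$ is a union of classes, so $S'=S$. Each new triangle has exactly one vertex in $S$ and costs $1$. The old triangles together cost at least $2$ unless $u\in T'$ and $v\notin T'$. So $f_{R'}(y')\ge f_R(y')$ outside this subcase. They cost at least $3$ if $u\notin T'$ and $v\in T'$, and in particular $f_{R'}(y)>\kappa$.

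If $u\in T'$ and $v\notin T'$, then $y'$ is not a checkpoint. Let $y''$ be obtained by replacing $u$ with $v$ in $T'$. This changes neither $\Delta$ nor the cost of the other triangles, so $f_{R'}(y')>f_R(y'')\ge\kappa$.

\smallskip
\emph{Case 4: $|S'|=|S|$ and $y$ splits $A$.} Here $S'\setminus A=S\setminus A$, and $y'$ splits $A$. By~\eqref{eq:stable} this forces $|T'|=|T|$, so $y'$ also splits $B$ and is not a checkpoint. Since $g\in S'$ and $h\notin S'$, we have $\varepsilon(u,S')=0$ with respect to $R'$.

\smallskip
In no case does $f$ decrease at a checkpoint, and both new triangles meet $V^+$ and $V^-$. Hence $R'$ is admissible, and $\kappa(R')\le\kappa<0$ by the choice of $R$. Let $y'$ be a stable minimizer of $R'$. Case 4 is excluded by Fact~\ref{f:split} applied to $R'$. The other cases show that $y'\ne y$ and $\kappa\ge f_{R'}(y')\ge f_R(y')\ge\kappa$. Thus $\kappa(R')=\kappa$, and $R'$ has fewer stable minimizers than $R$. This contradiction completes Step 2.

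\bigskip
\noindent\emph{Step 3: The remaining signings.} If $M$ is nonempty, let $\mu$ be its size and $\delta$ its degree, and put $r=\delta-p$ and $r'=n-1-\delta-q$. Then $r,r'\ge1$ and $r+r'=\mu-1$. A \emph{central} signing is one of the form $(V^+\cup M^+,V^-\cup M^-)$, where $M^+$ and $M^-$ are disjoint subsets of $M$ of sizes $r$ and $r'$.

\begin{fact}\label{f:central}
If a union of $t$ disjoint triangles does not fit $d$, then $f<0$ at a proper signing or at a central signing.
\end{fact}

\begin{proof}
Start from a signing with $f<0$ and minimal support. Removing any vertex raises $f$, so Observation~\ref{obs:rules}(b) gives
\begin{equation}\label{eq:inner}
d_v\le|S|\quad(v\in T),\qquad \bar d_v\le|T|\quad(v\in S).
\end{equation}
If $U=\emptyset$, then every removal raises $f$ by at least $2$, by Observation~\ref{obs:rules}(c), and these inequalities are strict.

As long as possible, add to $T$ a vertex of $U$ with $d_v<|S|$, or add to $S$ a vertex of $U$ with $\bar d_v<|T|$. This preserves both $f<0$ and~\eqref{eq:inner}. Suppose that an addition, say to $T$, empties $U$. Then $\bar d_v<|T|$ on $S$, and $f\le-2$. If some $v\in T$ has $d_v=|S|$, remove one such vertex, which raises $f$ by at most $1$. In every case we arrive at a signing with $f<0$ that satisfies~\eqref{eq:inner} and one of the following:
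\begin{enumerate}
\item[(i)] $U\neq\emptyset$, and $d_v\ge|S|$ and $\bar d_v\ge|T|$ for all $v\in U$;
\item[(ii)] $U=\emptyset$, and the inequalities~\eqref{eq:inner} are strict.
\end{enumerate}
In both situations each $v\in S$ has $d_v\ge|S|$, and every vertex of larger degree lies in $S$. So the vertices of $S$ are high. In the same way the vertices of $T$ are low. If the support misses $M$, the signing is proper.

Otherwise suppose, by symmetry, that $S$ meets $M$. Then $S\supseteq V^+$ and $|S|\le p+r$, while $|T|\ge q+r'$ by~\eqref{eq:inner}. Hence $T$ meets $M$ too. This gives $T\supseteq V^-$, $|T|\le q+r'$, and $|S|\ge p+r$, so the signing is central.
\end{proof}

Take $R$ from Step 2. We may suppose that it does not fit $d$, so that $f(y)<0$ for a central signing $y=(S,T)$. Let $y_0=(V^+,V^-)$ and $D=\Delta(y_0)$. By~\eqref{eq:Delta} we have $\Delta(y)=D+rr'$, and therefore
\[
f(y)=f(y_0)+rr'-|V(R)\cap(M^+\cup M^-)|+e,
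\]
where $e$ counts the edges of $R$ that join $S$ to $T$ and have an end in $M$. Now $f(y_0)\ge0$ and $rr'-r-r'\ge-1$. So $f(y)<0$ forces
\[
f(y_0)=0,\qquad \min\{r,r'\}=1,\qquad M^+\cup M^-\subseteq V(R),\qquad e=0.
\]
We assume $r=1$; the case $r'=1$ is symmetric and leads to (E2) in place of (E1). Write $M^+=\{a\}$, and let $z$ be the one vertex of $M$ outside the support. Since $e=0$, the triangle containing $a$ misses $T$, and the triangles meeting $M^-$ miss $S$. In particular, at most two vertices of $M$ lie in triangles that meet $V^+$.

This suggests a repair. Take two triangles, each of which misses $V^+$ or misses $V^-$, and regroup their six vertices into two new triangles. By Observation~\ref{obs:rules}(a), the cost rises at no proper signing. If a new triangle meets both $V^+$ and $V^-$, then $f(y_0)$ becomes positive. If more than two vertices of $M$ now lie in triangles meeting $V^+$, then the last conclusion of the previous paragraph fails. In either event $f\geq0$ at all central signings, so the new triangles fit $d$ by Fact~\ref{f:central}. It remains to find such a regrouping.

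Suppose that the triangle of $a$ is $\{a,g,g'\}$ with $g,g'\in V^+$. Take a triangle $\{b,h,h'\}$ with $b\in M^-$, and regroup as $\{a,g,h\}$ and $\{b,g',h'\}$. Either $h$ or $h'$ lies in $V^-$, or four vertices of $M$ now lie in triangles meeting $V^+$, and we are done.

The only other possibility is that the triangle of $a$ is $\{a,g,z\}$ with $g\in V^+$. If some triangle meets $V^-$ but not $V^+$, regroup it with $\{a,g,z\}$ so that $g$ shares a triangle with a vertex of $V^-$. So we may assume that every triangle meeting $V^-$ also meets $V^+$. Then the triangles meeting $M^-$ lie inside $M^-$ and cover it. Hence $3$ divides $\mu-2$, and $\mu\ge5$. If some triangle lies inside $V^+$, regroup it with a triangle inside $M^-$ so that both new triangles meet $V^+$. Five vertices of $M$ then lie in triangles meeting $V^+$, and we are done again.

If none of these regroupings is available, then each triangle meeting $V^+\cup V^-$ costs exactly $1$ at $y_0$. Since $f(y_0)=0$, there are $D$ such triangles, and so $3t=3D+\mu-2$. One of them, $\{a,g,z\}$, misses $V^-$. Admissibility now gives $\min\{t,\psi(q)\}<D\le t$, so $M$ satisfies (E1). If $d$ is not exceptional, then $t=t_0$, and we have just shown that $d$ is exceptional. If $d$ is exceptional, then $3t_0=3D+\mu-2=3t$, although $t=t_0-2$. Both are impossible. Hence $t$ triangles fit $d$, and Theorem~\ref{thm:main} is proved.

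\section{Graphs with few cycles}\label{sec:five}

Barrus showed that a decisive graph consists of a clique, an independent set, and a third part of restricted form that is joined completely to the clique and not at all to the independent set~\cite[Theorem 4.3]{Barrus14}. In general, $c(G)$ measures the distance from such a structure with a small third part. Let $\sigma(G)$ be the minimum of $|U|+\Delta(S,T)$ over all signings. As noted after~\eqref{eq:slack}, the second term is a weighted count of the adjacencies that must be changed to make $S$ the clique, $T$ the independent set, and $U$ the third part.

\begin{thm}
Every graph $G$ satisfies $\sigma(G)/3-2\le c(G)\le\sigma(G)$.
\end{thm}

\begin{proof}
If $R$ fits, then each of its triangles lies in $U$ or costs at least $1$. This gives the upper bound. Since $\lambda\ge\sigma$, we have $3t_0\ge\sigma-5$. In the exceptional case $D\ge1$ and $\sigma\le D+\mu$, so $3(t_0-2)=3D+\mu-8\ge\sigma-6$. Now apply Theorem~\ref{thm:main}.
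\end{proof}

If $H$ is an induced subgraph of $G$, then $c(H)\le c(G)$. Indeed, we may replace $H$ inside $G$ by any extreme fractional realization of its degree sequence. The graphs with $c<t$ therefore form a hereditary class. For $t=2$, every minimal forbidden induced subgraph has six vertices~\cite[Theorem 4.3]{Barrus14}. In view of Theorem~\ref{thm:triangles} one might expect $3t$ vertices in general. This is false for every even $t\ge4$, and the correct order of growth is quadratic.

\begin{thm}\label{thm:forb}
Let $t\ge4$ be even. Every minimal forbidden induced subgraph for the class of graphs with $c<t$ has at most $18t^2$ vertices, and one of them has $t(t+3)/2$ vertices.
\end{thm}

\begin{proof}
\emph{The upper bound:} Let $c(G)\ge t$, and view $G$ as a $0/1$-labeling of $K_n$. Given a fractional realization $x$, call an edge \emph{changed} if its label in $x$ is integral and differs from its label in $G$. Among the extreme points whose nonintegral edges form exactly $t$ triangles, choose $x$ with the fewest changed edges. Let $X$ be the vertex set of the triangles.

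At each vertex, pair off changed edges of opposite labels as far as possible. No edge is left over at a vertex outside $X$, and at most one is left over at a vertex of $X$. The changed edges thus decompose into trails with alternating labels. No trail returns to a vertex after a positive even number of steps, since we could restore the labels of $G$ along that portion. Consequently there are at most $3t/2$ trails, each has its ends in $X$, and each visits any vertex at most twice.

We claim that no trail $v_0v_1v_2\cdots$ has three consecutive vertices $v_{i-1},v_i,v_{i+1}$ outside $X$. Suppose otherwise. After reversing the trail if necessary, the edges $v_{i-1}v_i$ and $v_{i-1}v_{i+1}$ have the same label $\xi$. The edge $v_{i-1}v_{i+1}$ is not one of $v_0v_1,\dots,v_{i-2}v_{i-1}$. For each of those edges has an end whose index has the parity of $i-1$, so the absence of even returns leaves only $v_{i-2}v_{i-1}$, and that edge has label $1-\xi$.

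Let $\eta$ be the label of $v_0v_1$. Since this edge was left over at $v_0$, both triangle edges at $v_0$ have label $\eta$ in $G$. Give these two edges the label $\eta$, and give the third edge of that triangle the label $1-\eta$. Restore the labels of $G$ on $v_0v_1,\dots,v_{i-2}v_{i-1}$, and put $1/2$ on the three edges of the triangle $v_{i-1}v_iv_{i+1}$. All degrees are preserved, and there are again exactly $t$ disjoint triangles. At least three changed edges have disappeared and at most one has appeared. This contradiction proves the claim.

Each trail visits $X$ at most $6t$ times, so it has at most $2(6t-1)$ vertices outside $X$. Let $Y$ consist of $X$ and the vertices of all the trails. Then
\[
|Y|\le3t+\tfrac{3t}{2}(12t-2)=18t^2 .
\]
Since $x$ agrees with $G$ on every edge not contained in $Y$, its restriction to $Y$ shows that $c(G[Y])\ge t$.

\smallskip
\emph{The lower bound:} Let $G$ consist of a clique $K=\{s_1,\dots,s_t\}$ and disjoint sets $T_1,\dots,T_t$ with $|T_i|=i$, together with the following edges. Join each vertex of $T_i$ to $s_1,\dots,s_{i-1}$, and also to $s_{i+1}$ if $i<t$. Add a perfect matching on $T_t$. Then $n=t(t+3)/2$. The vertices of $T_i$ have degree $i$, and the degrees of $s_1,\dots,s_t$ decrease strictly to $2t-2$. No repeated degree is high, so the degree sequence is not exceptional.

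Here $m=t+1$. For $1\le k\le t$, consider the signing
\[
y_k=(\{s_1,\dots,s_k\},\,T_1\cup\dots\cup T_{k-1}).
\]
The only contributions to~\eqref{eq:slack} at $y_k$ come from the non-edges between $s_k$ and $T_k$, so $\Delta_k=k$. For these $k$ we have $a_k=b_{k-1}$ and $b_k=k(k+1)/2$. Also $\Delta_{t+1}=t$ and $a_{t+1}=b_{t+1}=b_t-1$. It follows that $\varphi(k)=\min\{k,t\}$, that $\psi(b_k)=k$ for $k\le t$, and that $\psi(b_t-1)=t$.

For $1\le k\le t$, put $u_k=(t-k)+\sum_{i=k+1}^t i\ge3(t-k)$. The two terms of~\eqref{eq:lambda} for this $k$ are $u_k+3k$ and $u_k+4k-2$, and the latter equals $n$ when $k=1$. The terms for $k=0$ and $k=t+1$ are $n$ and $3t$. As $n\ge3t$, we obtain $\lambda=3t$, and so $c(G)=t$.

Suppose that $t$ triangles fit the degree sequence of $G-v$ for some vertex $v$. Apply~\eqref{eq:count} in $G-v$ with $S=K\setminus\{v\}$ and $U=\emptyset$. Here $\Delta$ is twice the number of surviving matching edges, so $\Delta\le t$, and $N\le|S|\le t$. Equality must hold throughout. Hence $v\notin K\cup T_t$, and $s_1,\dots,s_t$ lie in distinct triangles. Thus $v\in T_k$ for some $k<t$. In $G-v$ the signing $y_k$ has $\Delta=k-1$, yet at least $k$ triangles meet its support. This contradiction shows that $G$ is minimal.
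\end{proof}

\section{Remarks}\label{sec:six}

Barrus ends~\cite{Barrus14} by asking whether the dimension of $P(d)$ is monotone under majorization. It is, and the reason is short.

\begin{obs}
If $d$ and $e$ are graphic lists of the same length and sum, and $d$ majorizes $e$, then $\dim P(d)\le\dim P(e)$.
\end{obs}

\begin{proof}
By Rado's theorem~\cite{Rado}, we may write $e=\sum_i\theta_i d^{(i)}$, where the $d^{(i)}$ are rearrangements of $d$ and the $\theta_i$ are positive with sum $1$. Then $P(e)$ contains the Minkowski sum $\sum_i\theta_iP(d^{(i)})$. This sum contains a translate of $\theta_1P(d^{(1)})$, which has the same dimension as $P(d)$.
\end{proof}

Theorems~\ref{thm:triangles} and~\ref{thm:main} determine completely which numbers of cycles occur at the extreme points of $P(d)$. They do not determine which lists of cycle lengths occur. Lemma~\ref{lem:fit} gives a criterion once the cycles have been placed, but we have no analogue of~\eqref{eq:lambda} for prescribed lengths greater than three. We also leave open the exact order of the largest forbidden subgraph in Theorem~\ref{thm:forb}.

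\end{document}
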